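\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\Zm}{\overline{\Z/p^m\Z}}
\newcommand{\diam}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[On stripping powers of $p$ from the level]
{On stripping powers of $p$ from the level\\ modulo prime powers}
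\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kiming and Wiese proved that a residually absolutely irreducible
Galois representation mod $p^m$ attached to a dc-weak eigenform of level
$Np^r$ is also attached to one of level $N$, where $p\ge5$ and $p\nmid N$.
Their proof rests on the Katz--Hida theory of $p$-adic modular forms.

We give an elementary proof, valid for every prime $p$. The form of level
$N$ is obtained by multiplying by a sum of Eisenstein series of different
weights and taking one trace. The required congruences are read off from an
explicit rational function.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$ and positive integers $N$, $r$, $m$ with $p\nmid N$. We
identify $\C$ with $\Qbar_p$ by means of a field isomorphism, and write $v$
for the resulting valuation on $\C$, with $v(p)=1$. Our coefficient ring is
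that of \cite{ckw}, namely the discrete local ring
$$
\Zm=\Zbar_p/\{x : v(x)>m-1\}.
$$

Let $S=S^b(\Gamma_1(M))=\bigoplus_{k=1}^b S_k(\Gamma_1(M))$, and let $\TT$
be the ring of endomorphisms of $S$ generated by all Hecke operators $T_n$.
For $a\ge1$, let $Z_a$ act in weight $k$ as $a^{k-1}\diam a$ if $(a,M)=1$,
and as $0$ otherwise. The usual relations (cf.\ \cite[\S4.5]{miyake}) then
read the same at every level:
\begin{equation}\label{eq:hecke}
T_nT_{n'}=\sum_{d\mid(n,n')}T_{nn'/d^2}Z_d,\qquad Z_aZ_{a'}=Z_{aa'}.
\end{equation}
In particular $Z_\ell=T_\ell^2-T_{\ell^2}$ for primes $\ell$, and $\TT$ is
the $\Z$-span of the $T_nZ_a$. For a ring $\Lambda$ one puts
$S(\Lambda)=\Hom_\Z(\TT,\Lambda)$, with Hecke action $(Tf)(T')=f(TT')$. The
$q$-expansion of $f\in S(\Lambda)$ is $\sum f(T_n)q^n$.

\begin{dfn}[{\cite[Definition 1]{ckw}}]
Let $D\ge1$. An element $f\in S^b(\Gamma_1(M))(\Zm)$ is a {\em dc-weak
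eigenform of level $M$ (away from $D$)} if $f(T_1)=1$ and $T_nf=f(T_n)f$
whenever $(n,D)=1$.
\end{dfn}

The following proposition carries the content of the level-lowering theorem.
Its case $a=1$ is the equality of $q$-expansions in
\cite[Proposition 2]{ckw}.

\begin{prop}\label{prop:strip}
For every $f\in S^b(\Gamma_1(Np^r))(\Zm)$ there exist $c\ge1$ and
$g\in S^c(\Gamma_1(N))(\Zm)$ such that
$$
g(T_nZ_a)=f(T_nZ_a)\qquad\text{for all } n,a\ge1,
$$
the operators being those of level $N$ on the left and of level $Np^r$ on
the right.
\end{prop}

A dc-weak eigenform $f$ has a residual representation $\rho_{f,p,1}$. This
is the semisimple representation of $\Gal(\Qbar/\Q)$ over $\Fbar_p$ in
which, for almost all $\ell$, the characteristic polynomial of $\Frob_\ell$
is the reduction of $X^2-f(T_\ell)X+f(Z_\ell)$.

\begin{thm}[{\cite[Theorem 3]{ckw}}]\label{thm:galois}
Let $f$ be a dc-weak eigenform of level $M$ away from $D$, with
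$\rho_{f,p,1}$ absolutely irreducible. There exists a continuous
representation $\rho_{f,p,m}:\Gal(\Qbar/\Q)\to\GL_2(\Zm)$, unramified
outside $Mp$, with $\tr\rho_{f,p,m}(\Frob_\ell)=f(T_\ell)$ for all primes
$\ell\nmid DMp$.
\end{thm}

Over a local ring, a residually absolutely irreducible representation is
determined by its trace \cite[Th\'eor\`eme 1]{carayol}. So almost all of the
$f(T_\ell)$ determine $\rho_{f,p,m}$ up to isomorphism. A representation
isomorphic to such a $\rho_{f,p,m}$ is said to {\em dc-weakly arise from
$\Gamma_1(M)$}. The main result of Chen, Kiming and Wiese
\cite[Theorem 5]{ckw} is the case $p\ge5$ of the next statement.

\begin{thm}\label{thm:main}
If $f$ is a dc-weak eigenform of level $Np^r$ over $\Zm$ and $\rho_{f,p,1}$
is absolutely irreducible, then $\rho_{f,p,m}$ dc-weakly arises from
$\Gamma_1(N)$.
\end{thm}

\begin{proof}
Take $g$ as in Proposition~\ref{prop:strip}. By \eqref{eq:hecke}, the
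equation $T_nf=f(T_n)f$ says that
$$
\sum_{d\mid(n,n')}f(T_{nn'/d^2}Z_{ad})=f(T_n)f(T_{n'}Z_a)
\qquad\text{for all } n',a\ge1.
$$
These identities pass from $f$ to $g$, as does $f(T_1)=1$. Hence $g$ is a
dc-weak eigenform of level $N$, away from the same $D$ as $f$. Since $f$ and
$g$ agree on every $T_\ell$ and $Z_\ell$, they have the same residual
representation, and $\rho_{g,p,m}\cong\rho_{f,p,m}$.
\end{proof}

In \cite{ckw} the form $g$ is supplied by the theorem that the divided
congruences of levels $N$ and $Np^r$ have the same $p$-adic completion
(\cite[(1.3)]{hida}; see also \cite[Proposition I.3.9]{gouvea}). Behind that
theorem lies Katz's work \cite{katz}: the moduli of trivialized elliptic
curves, the irreducibility of the Igusa tower, and the density of divided
congruences in its ring of functions. The later treatments
\cite{rustom1,rustom2} rely on the same results. These are also available
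for $p=2,3$ (cf.\ \cite[\S\S2--3]{rustom2}), so our contribution is the
proof and not the range of primes.

Our proof of Proposition~\ref{prop:strip} uses none of this theory. It needs
only the classical integral structure on cusp forms and elementary facts
about Eisenstein series. Its model is the argument by which Serre
\cite[\S3]{serre} passes from $\Gamma_0(p)$ to $\SL_2(\Z)$: multiply by a
form that is $p$-adically close to $1$ and whose other translates are close
to $0$, then take the trace. An auxiliary form of a single weight cannot do
this for $\Gamma_1(p^r)$ in general, because of the nebentypus obstruction
of \cite[\S5.1]{ckw}. The same obstruction accounts for the hypothesis in
Hatada's theorem (\cite{hatada}; cf.\ \cite[Theorem 6]{ckw}).

We observe that once weights are mixed, a suitable auxiliary form can be
written down (Lemma~\ref{lem:eis}). It is the sum of a rational function
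over a coset of $q^\Z$. Such sums are familiar from Tate's uniformization,
and the use of their integrality across weights is in the spirit of Katz's
Eisenstein measure \cite{katz2}. We know of no earlier use of them in
Serre's trace argument.

Section~\ref{sec:mf} lists the classical facts that we need.
Section~\ref{sec:galois} proves Theorem~\ref{thm:galois} by a standard
method and is included only for completeness. The new argument is
Section~\ref{sec:strip}, which does not depend on Section~\ref{sec:galois}.
Section~\ref{sec:remarks} contains two remarks and an example.

\section{Modular forms and Hecke algebras}\label{sec:mf}

\subsection{$q$-expansions}
We work with finite sums $F=\sum F_k$ of modular forms $F_k$ of weight $k$.
Such a sum is determined by its $q$-expansion \cite[Lemma 2.1.1]{miyake}.
For $\gamma\in\SL_2(\Z)$ put $F|\gamma=\sum F_k|_k\gamma$; this action
respects products. Write $q^x=e^{2\pi ix\tau}$ for $x\in\Q$, and put
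$$
v\Big(\sum_x a_xq^x\Big)=\inf_x v(a_x).
$$
For series with $v>-\infty$ we have $v(FF')\ge v(F)+v(F')$.

\subsection{Integral structures}\label{sec:int}
For all $k,M\ge1$, the space $S_k(\Gamma_1(M))$ has a basis of forms in
$\Z[[q]]$ whose $\Z$-span is stable under the Hecke and diamond operators
\cite[Proposition 2.7]{ds}. This has two consequences.

First, $\TT$ is a free $\Z$-module of finite rank, and $\TT\otimes\C$ acts
faithfully on $S$. As $a_1(T_nTf)=a_n(Tf)$, the pairing $a_1(Tf)$ between
$\TT\otimes\C$ and $S$ is perfect. It identifies $S$ with $S(\C)$, in such a
way that
\begin{equation}\label{eq:dual}
f(T_nZ_a)=a_n(Z_af).
\end{equation}

Second, denominators are bounded: for $f=\sum f_k\in S^b(\Gamma_1(M))$,
\begin{equation}\label{eq:bounded}
\mu(f):=\min_{k,\ \gamma\in\SL_2(\Z)}v(f_k|\gamma)>-\infty.
\end{equation}
Indeed, there are finitely many forms $f_k|\gamma$. Each is a cusp form on
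$\Gamma(M)$, so $(f_k|\gamma)(M\tau)$ lies in $S_k(\Gamma_1(M^2))$ and is a
finite linear combination of series in $\Z[[q]]$. From the definition of
$Z_a$ we get $v((Z_af)|\gamma)\ge\mu(f)$ for all $a$ and $\gamma$.

\subsection{Eisenstein series}
Regard a nonzero $P\in(\Q/\Z)^2$ as a set of row vectors in $\Q^2$. For
$k\ge3$ the absolutely convergent series
$$
G_{k,P}(\tau)=\sum_{(x,y)\in P}(x\tau+y)^{-k}
$$
is a modular form of weight $k$ (cf.\ \cite[\S4.2]{dsh}). For
$\gamma\in\SL_2(\Z)$, and for $a\ge1$ with $aP\ne0$, reindexing the sum gives
\begin{equation}\label{eq:G}
G_{k,P}|\gamma=G_{k,P\gamma},\qquad
a^kG_{k,aP}=\sum_{aQ=0}G_{k,P+Q}.
\end{equation}

For $s\ge0$, let $A_s=1-\frac{2w}{B_w}\sum_{n\ge1}\sigma_{w-1}(n)q^n$ be the
Eisenstein series of level $1$ and weight $w=4(p-1)p^s$. The von
Staudt--Clausen theorem gives $v(B_w)=-1$, so
\begin{equation}\label{eq:A}
v(A_s-1)\ge s.
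\end{equation}

\section{Galois representations}\label{sec:galois}

Let $\GG$ be the Galois group of the maximal extension of $\Q$ unramified
outside $Mp\infty$. We use the theorem of Shimura, Deligne and
Deligne--Serre (see \cite[Th\'eor\`emes 4.1 and 6.1]{ds}). It attaches to a
common eigenvector in $S_k(\Gamma_1(M))$ of the $T_n$ with $(n,M)=1$ a
continuous odd representation $\GG\to\GL_2(\OO)$, with $\OO$ the ring of
integers of a finite extension of $\Q_p$. For $\ell\nmid Mp$, the trace and
determinant of $\Frob_\ell$ are the eigenvalues of $T_\ell$ and $Z_\ell$.
To descend to the Hecke algebra, \cite{ckw} quotes
\cite[Th\'eor\`eme 2]{carayol}. We use instead the computation with matrix
entries that underlies Wiles's pseudo-representations \cite{wiles}.

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Let $\TT'\subseteq\TT$ be generated by the $T_n$ with $(n,DMp)=1$. The
restriction of $f$ to $\TT'$ is a ring homomorphism. Choose a basis of $S$
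consisting of eigenvectors as above, with representations
$\rho_1,\dots,\rho_d$ over a common $\OO$. Enlarge $\OO$ so that its residue
field contains all eigenvalues of the reductions $\bar\rho_i$.

By Section~\ref{sec:int}, the basis embeds $\TT'\otimes\OO$ into $\OO^d$.
The ring $\TT'\otimes\OO$ is a finite product of complete local rings, so
$f:\TT'\otimes\OO\to\Zm$ factors through one of them. This factor $B$ is a
closed subalgebra of $\OO^I$ for some $I\subseteq\{1,\dots,d\}$. By
Chebotarev's theorem, $\rho=(\rho_i)_{i\in I}:\GG\to\GL_2(\OO^I)$ has trace
and determinant in $B$. There is only one $\OO$-algebra map $B\to\Fbar_p$.
So each $\bar\rho_i$ with $i\in I$ has semisimplification $\rho_{f,p,1}$,
and is therefore absolutely irreducible.

Choose $\sigma\in\GG$ with distinct residual eigenvalues. For odd $p$, take
a complex conjugation. For $p=2$, take an element of nonzero residual trace,
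which exists by Burnside's theorem. By Hensel's lemma the characteristic
polynomial of $\rho(\sigma)$ has roots $\lambda,\lambda'\in B$ with
$\lambda-\lambda'\in B^\times$. After conjugation in $\GL_2(\OO^I)$ we have
$\rho(\sigma)=\diag(\lambda,\lambda')$. The traces of $\rho(x)$ and
$\rho(\sigma x)$ now show that the diagonal entries $\rho_{11}(x)$ and
$\rho_{22}(x)$ lie in $B$. Hence
$$
\rho_{12}(x)\rho_{21}(y)=\rho_{11}(xy)-\rho_{11}(x)\rho_{11}(y)\in B
\qquad(x,y\in\GG).
$$
By residual irreducibility, some $\rho_{12}(x_0)\rho_{21}(y_0)$ is a unit of
$B$. Conjugating by a diagonal matrix, we arrange that $\rho_{12}(x_0)=1$.
Taking $x=x_0$ and then $y=y_0$ shows that $\rho_{21}$ and $\rho_{12}$ have
values in $B$. The composite of $\rho$ with $f:B\to\Zm$ is the required
representation. It is continuous because $f$ kills $p^mB$.
\end{proof}

\section{Removing $p$ from the level by a trace}\label{sec:strip}

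Put $P_0=(0,p^{-r})\in(\Q/\Z)^2$. Its stabilizer in $\SL_2(\Z)$ is
$\Gamma_1(p^r)$.

\begin{lem}\label{lem:eis}
For every integer $t$ there are finitely many constants
$\alpha_3,\alpha_4,\ldots\in\C$ such that the sums
$E_P=\sum_k\alpha_kG_{k,P}$ satisfy
$$
v(E_{P_0}-1)\ge t\qquad\text{and}\qquad v(E_P)\ge t
$$
for all $P\ne0,P_0$ whose order is not divisible by $p^{r+1}$.
\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/p^r}$. For an integer $j>2p^r$ put
$$
H(u)=\frac{u\,(u^{p^r}-1)^2}{(u-\zeta)(1-u)^j},\qquad R(u)=uH'(u).
$$
Both functions lie in $\Z[\zeta][u,(1-u)^{-1}]$ and vanish at $0$ and
$\infty$. Their expansions in $u$ at $0$, and in $u^{-1}$ at $\infty$,
therefore have coefficients in $\Z[\zeta]$ and no constant term. Moreover
$H$ has a simple zero at $\zeta$, and a double zero at each $p^r$-th root of
unity $\xi\ne1,\zeta$. Thus
\begin{equation}\label{eq:values}
R(\zeta)=\frac{p^{2r}}{(1-\zeta)^j},\qquad
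R(\xi)=0\quad\text{if }\xi^{p^r}=1,\ \xi\ne1,\zeta.
\end{equation}
As $v(1-\zeta)>0$, we can fix $j$ so large that $v(R(\zeta)^{-1})\ge t$.

The function $H(e^{2\pi iz})$ has period $1$, has poles only at the
integers, and tends to $0$ as $\operatorname{Im}z\to\pm\infty$. Integration
around a period strip shows that its residues vanish. So the sum of its
polar parts converges absolutely, and by Liouville's theorem this sum equals
$H(e^{2\pi iz})$. Differentiating, we obtain finitely many constants
$\alpha_k$ with
$$
\frac{R(e^{2\pi iz})}{R(\zeta)}
=\sum_{k\ge3}\alpha_k\sum_{y\in\Z}(z+y)^{-k}.
$$
Let $P=(x_0,y_0)+\Z^2$ be nonzero, of order not divisible by $p^{r+1}$, and
let $\xi=e^{2\pi iy_0}$. Setting $z=x\tau+y_0$ and summing over $x$ gives
$$
E_P=R(\zeta)^{-1}\sum_{x\in x_0+\Z}R(\xi q^x).
$$

A term $R(\xi q^x)$ with $x\ne0$ is a power series in $q^{|x|}$ over
$\Z[\zeta,\xi]$ without constant term. Together these terms contribute to
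$E_P$ a series with $v\ge t$.

A term with $x=0$ occurs only if $x_0\in\Z$, and then $\xi\ne1$ has the same
order as $P$. If this order is not a power of $p$, then $v(1-\xi)=0$, so
$v(R(\xi))\ge0$ and the contribution again has $v\ge t$. Otherwise
$\xi^{p^r}=1$, and by \eqref{eq:values} the contribution is $1$ for $P=P_0$
and $0$ for $P\ne P_0$.
\end{proof}

\begin{prop}\label{prop:trace}
For every $f\in S^b(\Gamma_1(Np^r))$ there exist $c\ge1$ and
$g\in S^c(\Gamma_1(N))$ such that $v(Z_ag-Z_af)\ge m$ for all $a\ge1$. Here
$Z_a$ acts on $g$ at level $N$ and on $f$ at level $Np^r$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:eis} with $t\ge m-\mu(f)$, which is possible by
\eqref{eq:bounded}. Let $\gamma$ run through representatives of
$\Gamma_1(Np^r)\backslash\Gamma_1(N)$, one of which is $1$, and put
$$
h=\Tr(fE_{P_0})=\sum_\gamma(fE_{P_0})|\gamma.
$$
As $fE_{P_0}$ is a sum of cusp forms on $\Gamma_1(Np^r)$, its trace $h$ is a
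sum of cusp forms on $\Gamma_1(N)$.

Let $(a,Np)=1$. A matrix in $\SL_2(\Z)$ congruent to $\diag(a^{-1},a)$ mod
$Np^r$ normalizes both groups and induces $\diam a$ at both levels, so $Z_a$
commutes with $\Tr$. The same matrix sends $P_0$ to $aP_0$. By \eqref{eq:G},
$$
Z_a(fE_{P_0})=(Z_af)\sum_k\alpha_ka^kG_{k,aP_0}
=(Z_af)\sum_{aQ=0}E_{P_0+Q}.
$$
Since each $\gamma$ permutes the points $Q$, taking the trace gives
$$
Z_ah=\sum_\gamma\sum_{aQ=0}\big((Z_af)|\gamma\big)\,E_{P_0\gamma+Q}.
$$
The order of $P_0\gamma+Q$ is $p^r$ times a divisor of $a$. This point
equals $P_0$ only if $Q=0$ and
$\gamma\in\Gamma_1(N)\cap\Gamma_1(p^r)=\Gamma_1(Np^r)$, that is, $\gamma=1$.
Lemma~\ref{lem:eis} therefore yields
\begin{equation}\label{eq:h}
v(Z_ah-Z_af)\ge\mu(f)+t\ge m\qquad\text{if }(a,Np)=1.
\end{equation}

To accommodate the remaining $a$, we raise the weights. Choose $s\ge0$ with
$s\ge m-\mu(h)$, and put $g=A_sh$. With $w=4(p-1)p^s$, we have for all $a$
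$$
Z_ag=a^wA_s\cdot Z_ah,\qquad v(Z_ah)\ge m-s.
$$
If $(a,Np)=1$, then $v(a^wA_s-1)\ge s$ by \eqref{eq:A} and Euler's theorem,
and the claim follows from \eqref{eq:h}. If $p\mid a$, then
$v(a^wA_s)\ge s$, so $v(Z_ag)\ge m$, while $Z_af=0$. If $(a,N)>1$, then
$Z_ag=Z_af=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strip}]
The Hecke algebra is free over $\Z$, so $f$ lifts to a linear map $\tilde f$
with values in $\Zbar_p$. View $\tilde f$ as an element of
$S^b(\Gamma_1(Np^r))$, and let $\tilde g$ be the form of level $N$ given by
Proposition~\ref{prop:trace}. By \eqref{eq:dual},
$$
\tilde g(T_nZ_a)-\tilde f(T_nZ_a)\in p^m\Zbar_p
\qquad\text{for all } n,a\ge1.
$$
The $T_nZ_a$ span the Hecke algebra of level $N$, so $\tilde g$ has values
in $\Zbar_p$. Its reduction is the required $g$.
\end{proof}

\section{On divided congruences and weights}\label{sec:remarks}

Nothing in this section is needed for the proofs above.

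\subsection{Two integral structures}
The divided congruences of Katz and Hida are the $f\in S$ with $v(f)\ge0$.
By \eqref{eq:dual}, the module $S(\Zbar_p)$ consists of the $f$ with
$v(Z_af)\ge0$ for all $a$. In \cite[\S2.5]{ckw} the two are identified. They
do agree when $p$ divides the level, by results of Katz (cf.\
\cite[\S3]{rustom1}). At level prime to $p$ they can differ: with $\Delta$
the discriminant form, $F=p^{-s}(A_s-1)\Delta$ has $v(F)\ge0$, but
$$
F(Z_p)=p^{-s}(p^{w+11}-p^{11})
$$
is not integral for $s\ge12$. This explains the factor $A_s$ in the proof of
Proposition~\ref{prop:trace}. Our $\tilde g$ lies in the smaller of the two
modules, so Theorem~\ref{thm:main} holds under either convention.

\subsection{Weights}
In Lemma~\ref{lem:eis} the function $R$ has a pole of order $j-1$, so only
weights $k\le j-1$ occur. Since $v(1-\zeta)=1/\varphi(p^r)$, one can take
$j=\varphi(p^r)(t+2r)$ when $t\ge3$. Thus, for a fixed
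$f\in S^b(\Gamma_1(Np^r))$, the form $h$ of level $N$ satisfying
\eqref{eq:h} has weights at most $\varphi(p^r)m+O(1)$ as $m\to\infty$. This
bound is for $h$, and does not include the weight of $A_s$.

\subsection{An example}
Take $p^r=2$ and $j=5$. Then $H(u)=u(1+u)/(1-u)^3$, so that
$R(u)=\sum_{n\ge1}n^3u^n$ for $|u|<1$, and $R(-1)=1/8$. Only the weight $4$
occurs, and
\begin{align*}
E_{(0,1/2)}&=1-16q+112q^2-\cdots,\\
E_{(1/2,0)}&=16q^{1/2}+128q+\cdots,\\
E_{(1/2,1/2)}&=-16q^{1/2}+128q-\cdots.
\end{align*}
These add up to $1+240q+\cdots$, the Eisenstein series of level $1$ and
weight $4$, as they must. In this smallest case we recover an auxiliary form
of the kind used by Serre.

\end{document}
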